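\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks
\begin{document}
\title[Sharp equiconvergence for perturbed Jacobi expansions]{Sharp equiconvergence and summability theorems for perturbed Jacobi expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an expansion in eigenfunctions of a perturbed Jacobi operator to be equiconvergent with a cosine series. Neither the function nor the perturbation has to be integrable. We then find the exact $L^p$ ranges for the almost everywhere convergence of Riesz and Ces\`aro means. For Ces\`aro means the range depends on the smoothness of the weight.
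\end{abstract}
\maketitle

\section{Introduction}

Since the work of A. Haar \cite{Haar} it has been known that the expansion of an integrable function in eigenfunctions of a regular Sturm-Liouville operator $-u''+q(t)u$ behaves, inside the interval, like its cosine series. V. A. Il'in \cite{Il} found a criterion for this equiconvergence when $q$ is integrable, and distributional potentials with regular endpoints are studied in \cite{DM,Sa}. For singular endpoints, the general theorems of B. M. Levitan, V. A. Marchenko and A. M. Minkin concern functions which are square integrable or compactly supported, see the survey \cite{Mi}. The case of Jacobi polynomials is due to G. Szeg\H{o} \cite[Theorem 9.1.2]{Sz}.

Our starting point is a theorem of G. Gigante and K. Jotsaroop \cite{GJ} on the operator $\ell=\mathcal J-\chi$ in $I=(0,\pi/2)$, where
\[
\mathcal Ju=-u''+\Big(\big(\alpha^2-\tfrac14\big)\cot^2t+\big(\beta^2-\tfrac14\big)\tan^2t\Big)u .
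\]
They prove equiconvergence for all $f\in L^1(I)$, provided that $\alpha\ge\beta>-1/2$ and that $\chi\in\mathcal C^2(\mathbb R)$ is even about $0$ and $\pi/2$. They leave two problems open: to go beyond $L^1(I)$, and to find the $L^p$ range in which Ces\`aro means of positive order converge almost everywhere. We solve both, in three steps.

In \S\ref{abstract} we allow any locally integrable $q$. Theorem \ref{general} shows, under two mild hypotheses, that equiconvergence holds as soon as the terms of the expansion tend to zero locally uniformly. Theorem \ref{L1} characterizes the bases of eigenfunctions for which it holds on all of $L^1(I)$. In particular, it is enough that the eigenfunctions be uniformly bounded and the eigenvalues be $4n^2+O(n)$. For such bases, the other four axioms of \cite{GJ} are not needed. The method is Levitan's, based on the wave equation \cite{LS}, and Theorem \ref{L1} is a singular counterpart of Il'in's criterion. The idea of imposing conditions on the coefficients comes from Riemann's localization theory \cite[Chapter IX]{Z}, which A. Zygmund \cite{Z1} extended to classical orthogonal systems. See also \cite[Chapter 4]{Mi}.

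In \S\ref{normal} we treat $\ell$ for all $\alpha,\beta>-1$. No smoothness or symmetry is required of $\chi$. For $\alpha,\beta>0$, for instance, we only ask that
\[
t(\pi/2-t)\chi(t)\in L^1(I),
\]
and no higher power of $t$ would do. Let $f$ be any locally integrable function whose coefficients $\widehat f(n)$ exist. Our main result, Theorem \ref{main}, says that the expansion of $f$ is equiconvergent with the cosine series of a truncation of $f$ {\em if and only if $\widehat f(n)\to0$}. For Riesz means of order $\theta$ the necessary and sufficient condition is $\widehat f(n)=o(n^\theta)$. Ces\`aro means are more delicate, because their multipliers are functions of the index $n$ rather than of the eigenvalue. They require a description of the irregular part of the eigenvalues, and are dealt with in Theorem \ref{cesaro}.

In \S\ref{generalform} we consider expansions in eigenfunctions of $A^{-1}(Av')'$, where
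\[
A(t)=B(t)\sin^{2\alpha+1}t\,\cos^{2\beta+1}t,\qquad\alpha\ge\beta>-1,
\]
and $B\in\mathcal C^m(\mathbb R)$, $m\ge2$, is positive and even about $0$ and $\pi/2$. The results of S. Chanillo and B. Muckenhoupt \cite{CM} for $B\equiv1$, and those of \cite{CGV} on the half line, led the authors of \cite{GJ}, who take $m=4$, to expect that Ces\`aro means of order $\theta>0$ converge almost everywhere for $f\in L^p(I,A\,dt)$ whenever
\begin{equation}\label{expected}
p\ge\max\Big(1,\frac{4\alpha+4}{2\alpha+3+2\theta}\Big).
\end{equation}
We prove that \eqref{expected} is the exact range for Riesz means. Ces\`aro means, on the other hand, converge almost everywhere for all such $B$ and $f$ if and only if
\[
p\ge\max\Big(1,\frac{4\alpha+4}{2\alpha+3+2\min(\theta,m)}\Big)
\]
(Theorems \ref{convergence} and \ref{divergence}). Thus, for $\mathcal C^4$ weights, {\em the expected statement is true if $\theta\le4$ or $\alpha\le7/2$, and false in all other cases}.

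\section{An abstract criterion for equiconvergence}\label{abstract}

Let $q\in L^1_{\mathrm{loc}}(I)$ be real, and let $\{u_n\}_{n\ge0}$ be an orthonormal basis of $L^2(I)$ made of real solutions of
\[
-u_n''+qu_n=\sigma_n^2u_n,\qquad0\le\sigma_0<\sigma_1<\dots,\quad\sigma_n\to+\infty .
\]
We measure the size of $u_n$ in the interior by
\[
\rho_n=\big(u_n(\pi/4)^2+(1+\sigma_n)^{-2}u_n'(\pi/4)^2\big)^{1/2}.
\]
Put $\widehat f(n)=\int_Ifu_n$ and $A_n^\theta=\binom{n+\theta}n$. The partial sums are $T_Nf=\sum_{n\le N}\widehat f(n)u_n$, and the Ces\`aro and Riesz means of order $\theta>0$ are
\[
T_N^\theta f=\sum_{n\le N}\frac{A^\theta_{N-n}}{A^\theta_N}\widehat f(n)u_n,\qquad
S_R^\theta f=\sum_{\sigma_n<R}\Big(1-\frac{\sigma_n^2}{R^2}\Big)^\theta\widehat f(n)u_n .
\]
For the normalized cosine basis $\{e_n\}$, where $q=0$ and $\sigma_n=2n$, these three operators are called $D_N$, $D_N^\theta$ and $E_R^\theta$. Recall that for $g\in L^1(I)$ the means $D_N^\theta g$ and $E_R^\theta g$ converge to $g$ at its Lebesgue points, see \cite{SW,Z}.

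We shall use the following hypotheses.
\begin{description}
\item[(H1)] $\sigma_n=2n+O(1)$.
\item[(H2)] There are constants $C,c$ and a positive continuous function $w$ on $I$ such that $\rho_n|u_n(t)|\le C(1+n)^cw(t)$ for all $n$ and $t$.
\end{description}
Throughout the paper $\Gamma\subset I$ is any compact interval of positive length, and $\phi\in\mathcal C_c^\infty(I)$ equals $1$ in a neighbourhood of $\Gamma$.

\begin{theorem}\label{general}
Assume (H1) and (H2), and let $f\in L^1(I,w\,dt)$.

(a) If $\rho_n\widehat f(n)\to0$, then $T_Nf-D_N(\phi f)\to0$ uniformly on $\Gamma$. Otherwise, both $T_Nf$ and $T_Nf-D_N(\phi f)$ diverge almost everywhere.

(b) Let $\theta>0$. If $\rho_n\widehat f(n)=o(n^\theta)$, then $S_R^\theta f-E_R^\theta(\phi f)\to0$ uniformly on $\Gamma$. Otherwise, provided that $\inf(\sigma_{n+1}-\sigma_n)>0$, both $S_R^\theta f$ and $T_N^\theta f$ diverge almost everywhere.
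\end{theorem}

\begin{theorem}\label{L1}
Suppose that each $u_n$ is bounded, so that $T_N$ is defined on $L^1(I)$. Then $T_Nf-D_Nf\to0$ locally uniformly in $I$ for every $f\in L^1(I)$ if and only if (H1) holds and $\sup_n\rho_n\|u_n\|_\infty<\infty$.
\end{theorem}

\subsection{Preliminary lemmas}

\begin{lemma}\label{interior}
The sequence $\rho_n$ is bounded, and there are real $\gamma_n$ such that, uniformly on compact subsets of $I$,
\[
u_n(t)=\rho_n\big(\cos(\sigma_nt-\gamma_n)+O((1+\sigma_n)^{-1})\big).
\]
\end{lemma}

\begin{proof}
The function $u_n$ differs from the solution of $-u''=\sigma_n^2u$ with the same Cauchy data at $\pi/4$ by $\sigma_n^{-1}\int_{\pi/4}^t\sin(\sigma_n(t-s))q(s)u_n(s)ds$. Gronwall's inequality gives the formula, and then $\|u_n\|_2=1$ gives $\rho_n=O(1)$.
\end{proof}

We shall combine this with the Cantor-Lebesgue argument. For any real sequences $s_j\to+\infty$ and $\gamma_j$ we have $\int_E\cos^2(s_jt-\gamma_j)dt\to|E|/2$ for all measurable $E\subset I$, and therefore
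\begin{equation}\label{CL}
\limsup_{j\to+\infty}|\cos(s_jt-\gamma_j)|>0\quad\text{for almost every }t.
\end{equation}

Choose $\delta>0$ so that $\phi=1$ on the closed $\delta$-neighbourhood $\Gamma_\delta\subset I$ of $\Gamma$. Fix a real even $\psi\in\mathcal C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$. For an even, compactly supported function $M$ of bounded variation, set
\[
\check M(t)=\frac1{2\pi}\int_{\mathbb R}M(\sigma)e^{i\sigma t}d\sigma,\qquad
M^\flat(\sigma)=\int_{\mathbb R}\psi(t)\check M(t)\cos(\sigma t)dt .
\]
Then $M^\flat=M*\Psi$, where $\Psi$ is a Schwartz function with integral $1$ whose other moments vanish.

\begin{definition}
Even functions $M_R$, indexed by an unbounded set of numbers $R\ge1$, form a family of order $\theta\ge0$ if, with constants independent of $R$,
\begin{description}
\item[(M1)] $\Var M_R\le C$, and $M_R(\sigma)=0$ for $\sigma\ge R+C$;
\item[(M2)] $|(M_R-1)^{(j)}(\sigma)|\le C_jR^{-1}(1+\sigma)^{1-j}$ for $0\le\sigma\le2R/3$ and $j\ge0$;
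\item[(M3)] $|M_R^{(j)}(\sigma)|\le C_jR^{-\theta}(1+|\sigma-R|)^{\theta-j}$ for $\sigma\ge R/3$ and $j\ge0$.
\end{description}
For $j\ge1$, the derivatives are required to exist and satisfy these bounds only at distance greater than $C$ from $0$ and $R$.
\end{definition}

\begin{lemma}\label{far}
For a family of order $\theta$, for every $K$ and for $\sigma\ge0$,
\[
|M_R(\sigma)-M_R^\flat(\sigma)|\le C_K\big(R^{-1}(1+\sigma)^{-K}+R^{-\theta}(1+|\sigma-R|)^{-K}\big).
\]
\end{lemma}

\begin{proof}
Suppose that $a\ge0$ and $|F^{(j)}(\sigma)|\le C_j(1+|\sigma|)^{a-j}$, everywhere if $j=0$, and for $|\sigma|>C$ if $j\ge1$. For large $|\sigma|$ and $j>a$,
\[
\Big|F(\sigma-\tau)-\sum_{l<j}F^{(l)}(\sigma)\frac{(-\tau)^l}{l!}\Big|\le C_j'|\tau|^j|\sigma|^{a-j}.
\]
This follows from Taylor's formula if $|\tau|\le|\sigma|/2$, and by estimating each term otherwise. Integration against $\Psi(\tau)$ gives $|F-F*\Psi|\le C_K(1+|\sigma|)^{-K}$.

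Now let $\xi\in\mathcal C_c^\infty(-2/3,2/3)$ be even and equal to $1$ on $[-1/3,1/3]$. Put $F(\sigma)=R(\xi(\sigma/R)M_R(\sigma)-1)$, and let $G(\sigma-R)$ be $R^\theta(1-\xi(\sigma/R))M_R(\sigma)$ for $\sigma>0$ and $0$ for $\sigma\le0$. Then
\[
M_R(\sigma)=1+R^{-1}F(\sigma)+R^{-\theta}\big(G(\sigma-R)+G(-\sigma-R)\big).
\]
The estimate above applies, uniformly in $R$, to $F$ with $a=1$ and to $G$ with $a=\theta$.
\end{proof}

\subsection{Estimates on the kernels}

The next formula expresses the finite speed of propagation of waves. It is classical \cite{LS}, but we prove it in order to have the bound on the variation.

\begin{lemma}\label{wave}
There is a function $W(x,t,y)$, $x\in\Gamma$, $0\le t\le\delta$, which vanishes for $t\le|x-y|$ and has uniformly bounded variation in $t$, such that every solution of $-u''+qu=\sigma^2u$ satisfies
\[
u(x)\cos(\sigma t)=\frac{u(x+t)+u(x-t)}2+\int W(x,t,y)u(y)dy .
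\]
\end{lemma}

\begin{proof}
Let $U(x,t)=u(x)\cos(\sigma t)$ and $U_0(x,t)=(u(x+t)+u(x-t))/2$. Variation of constants gives $U=U_0+\mathcal QU$, where
\[
\mathcal QU(x,t)=-\frac12\int_{|z-x|<t}q(z)\int_0^{t-|z-x|}U(z,\tau)d\tau dz .
\]
If $Q=\int_{\Gamma_\delta}|q|$, then $|\mathcal Q^kU|\le(Q\delta)^k\sup_{\Gamma_\delta}|u|/k!$, so that $U=\sum_{k\ge0}\mathcal Q^kU_0$. By induction, $\mathcal Q^kU_0=\int W_k(x,t,y)u(y)dy$ for $k\ge1$, where
\[
W_k(x,t,y)=\frac{(-1)^k}{2^{k+1}}\int_{d<t}q(z_1)\cdots q(z_k)\frac{(t-d)^{k-1}}{(k-1)!}dz_1\dots dz_k
\]
and $d=|x-z_1|+|z_1-z_2|+\dots+|z_k-y|\ge|x-y|$. Since $1_{\{d<t\}}(t-d)^{k-1}$ increases with $t$, the variation of $W_k$ on $[0,\delta]$ is at most $Q^k\delta^{k-1}/(k-1)!$. Take $W=\sum_{k\ge1}W_k$.
\end{proof}

\begin{lemma}\label{kernel}
For $x\in\Gamma$ there is a function
\[
K_M(x,y)=(\psi\check M)(x-y)+O(\Var M),
\]
vanishing for $|x-y|>\delta$, such that $\int K_M(x,y)u_n(y)dy=M^\flat(\sigma_n)u_n(x)$ for all $n$. The implied constant does not depend on $M,x,y$, and the remainder is zero if $q=0$. If (H1) and (H2) hold and $f\in L^1(I,w\,dt)$, then
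\begin{equation}\label{local}
\sum_nM^\flat(\sigma_n)\widehat f(n)u_n(x)=\int K_M(x,y)f(y)dy .
\end{equation}
\end{lemma}

\begin{proof}
Integrate the formula of Lemma \ref{wave} against $2\psi\check M$ over $[0,\delta]$. This gives $K_M$, with remainder $2\int_0^\delta\check M(t)\psi(t)W(x,t,y)dt$. The sine integral is bounded, so
\[
\int_0^t\check M(s)ds=\frac1{2\pi}\int_{\mathbb R}M(\sigma)\frac{\sin(\sigma t)}\sigma d\sigma=O(\Var M),
\]
and integration by parts shows that the remainder is $O(\Var M)$.

As $\{u_n\}$ is a basis, $K_M(x,y)=\sum_nM^\flat(\sigma_n)u_n(x)u_n(y)$ in $L^2(I,dy)$. The function $M^\flat$ decreases rapidly. Hence, by Lemma \ref{interior}, (H1) and (H2), the series of absolute values is at most $C_Mw(y)$, and we may integrate term by term against $f$.
\end{proof}

\begin{proposition}\label{compare}
Assume (H1) and (H2). Let $M_R$ and $M_R^0$ be families of order $\theta\ge0$ with $\|M_R-M_R^0\|_{L^1(\mathbb R)}\le C$. If $f\in L^1(I,w\,dt)$ and $\rho_n\widehat f(n)=o(n^\theta)$, then, uniformly on $\Gamma$ as $R\to+\infty$,
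\[
\sum_nM_R(\sigma_n)\widehat f(n)u_n-\sum_nM_R^0(2n)\langle\phi f,e_n\rangle e_n\to0 .
\]
\end{proposition}

\begin{proof}
Both $\widehat f(n)u_n$ and $\langle\phi f,e_n\rangle e_n$ are $o(n^\theta)$ uniformly on $\Gamma$. By Lemma \ref{far}, replacing $M_R$ and $M_R^0$ with $M_R^\flat$ and $(M_R^0)^\flat$ produces an error of at most
\[
\sum_n\big(R^{-1}(1+n)^{-K}+R^{-\theta}(1+|2n-R|)^{-K}\big)\,o\big((1+n)^\theta\big),
\]
which tends to $0$ if $K>\theta+1$. By \eqref{local}, what is left is
\[
\int_{\Gamma_\delta}\big(K_{M_R}(x,y)-(\psi\check M_R^0)(x-y)\big)f(y)dy .
\]
The kernel is bounded uniformly in $R$, by Lemma \ref{kernel} and the hypothesis on $M_R-M_R^0$. It therefore suffices to consider $f=u_n$, since these functions span a dense subspace of $L^1(\Gamma_\delta)$. Now $M_R^\flat$ and $(M_R^0)^\flat$ tend to $1$ pointwise and boundedly. So the first term, $M_R^\flat(\sigma_n)u_n$, tends to $u_n$ uniformly on $\Gamma$. The same is true of the second, $(\psi\check M_R^0)*(\phi u_n)$, because $\phi u_n\in\mathcal C_c^1$ has an integrable Fourier transform.
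\end{proof}

\subsection{Proof of Theorems \ref{general} and \ref{L1}}

\begin{proof}[Proof of Theorem \ref{general}]
The positive statements follow from Proposition \ref{compare}. For (a), take $R=2N$ and the indicator functions of $[-\sigma_N,\sigma_N]$ and $[-2N,2N]$. For (b), take $M_R=M_R^0=(1-\sigma^2/R^2)_+^\theta$.

Suppose that $\rho_n|\widehat f(n)|\ge cn^\theta$ along a subsequence, with $c>0$ and $\theta\ge0$. By Lemma \ref{interior} and \eqref{CL}, for almost every $x$ the terms $\widehat f(n)u_n(x)$ are not $o(n^\theta)$. This proves (a), as the terms of the cosine series tend to $0$. For (b) we use two limitation theorems. The terms of a series whose Ces\`aro means of order $\theta$ converge are $o(n^\theta)$, see \cite[Chapter III, (1.22)]{Z}. If the Riesz means converge, the $n$th partial sum differs from their limit by $o\big((\sigma_{n+1}^2/(\sigma_{n+1}^2-\sigma_n^2))^\theta\big)$, see \cite[Theorem 21]{HR}, so the terms are again $o(n^\theta)$.
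\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
Under the two conditions, (H2) holds with $w=1$. Also $\rho_n\widehat f(n)\to0$ for $f\in L^2(I)$, and hence by density for $f\in L^1(I)$. Apply Theorem \ref{general}, and remove $\phi$ by Riemann's localization principle.

Conversely, assume equiconvergence. By the Banach-Steinhaus theorem, the kernels satisfy $|T_N(x,y)-D_N(x,y)|\le C$ on $\Gamma\times I$. Taking differences in $N$ we get $|u_N(x)u_N(y)|\le C$, and so $\rho_N\|u_N\|_\infty\le C$ by Lemma \ref{interior}. To obtain (H1) it is enough to show that $T_N(x,x)=\sigma_N/\pi+O(1)$ on $\Gamma$, since $D_N(x,x)=2N/\pi+O(1)$.

Let $M$ be the indicator function of $\{\sigma:||\sigma|-R|\le a\}$. For a large fixed $a$ we have $M^\flat\ge1/2$ on $[R-1,R+1]$, for all $R\ge0$. Bessel's inequality for $K_M(x,\cdot)$ then gives $\sum_{|\sigma_n-R|\le1}u_n(x)^2\le C$ on $\Gamma$. Next let $M$ be the indicator function of $[-\sigma_N,\sigma_N]$, for which $|M-M^\flat|\le C(1+|\sigma-\sigma_N|)^{-2}$ when $\sigma\ge0$. By the previous bound, $\sum_nM^\flat(\sigma_n)u_n(x)u_n(y)$ converges uniformly on $\Gamma\times\Gamma$ and equals $T_N(x,y)+O(1)$. So Lemma \ref{kernel} gives $T_N(x,y)=(\psi\check M)(x-y)+O(1)$ for almost every $y\in\Gamma$, and by continuity for $y=x$. Finally, $\check M(0)=\sigma_N/\pi$.
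\end{proof}

\section{The operator in normal form}\label{normal}

Let $\alpha,\beta>-1$. Define $\kappa_\alpha(t)$ as $t$ if $\alpha>0$, as $t\log(e/t)$ if $\alpha=0$, and as $t^{2\alpha+1}$ if $\alpha<0$. We study $\ell=\mathcal J-\chi$, where $\chi$ is real and
\begin{equation}\label{chi}
\int_0^{\pi/4}\big(\kappa_\alpha(t)|\chi(t)|+\kappa_\beta(t)|\chi(\pi/2-t)|\big)dt<\infty .
\end{equation}
Every bounded $\chi$ is allowed.

Write $z_*=\min(1,z)$, $\lambda_\alpha=\alpha\pi/2+\pi/4$, $j_\alpha(z)=\sqrt{\pi z/2}\,J_\alpha(z)$ and $y_\alpha(z)=\sqrt{\pi z/2}\,Y_\alpha(z)$. We recall from \cite{Wa} that the Wronskian $[j_\alpha,y_\alpha]=j_\alpha y_\alpha'-j_\alpha'y_\alpha$ equals $1$, that
\begin{equation}\label{small}
|j_\alpha(z)|+z_*|j_\alpha'(z)|\le Cz_*^{\alpha+1/2},\qquad|y_\alpha(z)|\le C\kappa_\alpha(z_*)z_*^{-\alpha-1/2},
\end{equation}
and that, for a real constant $c_\alpha$,
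\begin{equation}\label{large}
e^{-i(z-\lambda_\alpha)}\big(j_\alpha(z)+iy_\alpha(z)\big)=1+ic_\alpha z^{-1}+O(z^{-2}),\qquad z\to+\infty .
\end{equation}
This expansion can be differentiated any number of times.

We first construct the regular solution at $0$. For $\alpha\ge0$ these estimates are in \cite{KST}. On $(0,\pi/4]$ we have $\ell u=-u''+((\alpha^2-1/4)t^{-2}-\eta)u$ with $\eta-\chi$ bounded. For $\sigma\ge1$, a solution of $\ell V_\sigma=\sigma^2V_\sigma$ is obtained from the Volterra equation
\begin{gather}
V_\sigma(t)=(1+a(t))j_\alpha(\sigma t)+b(t)y_\alpha(\sigma t),\label{volterra}\\
a(t)=\frac1\sigma\int_0^ty_\alpha(\sigma s)\eta(s)V_\sigma(s)ds,\qquad b(t)=-\frac1\sigma\int_0^tj_\alpha(\sigma s)\eta(s)V_\sigma(s)ds .\nonumber
\end{gather}
Regard this as an equation for $V_\sigma(t)/(\sigma t)_*^{\alpha+1/2}$. By \eqref{small}, and since $\kappa_\alpha(z)z^{-2\alpha-1}$ is nonincreasing, its kernel is at most $C\sigma^{-1}\kappa_\alpha((\sigma s)_*)|\eta(s)|\le C\kappa_\alpha(s)|\eta(s)|$. Set
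\[
\varepsilon(\sigma)=\frac1\sigma+\frac1\sigma\int_0^{\pi/4}\kappa_\alpha((\sigma s)_*)|\eta(s)|ds .
\]
By dominated convergence $\varepsilon(\sigma)\to0$, and $\varepsilon(\sigma)=O(1/\sigma)$ if $\chi$ is bounded. Iteration gives a solution, continuous in $\sigma$, with $V_\sigma(t)\sim j_\alpha(\sigma t)$ as $t\to0$ and
\begin{equation}\label{V}
|V_\sigma(t)-j_\alpha(\sigma t)|\le C\varepsilon(\sigma)(\sigma t)_*^{\alpha+1/2},\qquad|a(t)|+|b(t)|\le C\varepsilon(\sigma)
\end{equation}
on $(0,\pi/4]$. Moreover $a,b\to0$ at the origin, and $V_\sigma'$ is obtained by differentiating \eqref{volterra} as if $a,b$ were constants. We call $\widetilde V_\sigma$ the analogous solution at $\pi/2$, and enlarge $\varepsilon(\sigma)$ so that it serves both endpoints.

The second solution $V_\sigma\int V_\sigma^{-2}$ shows that $0$ is in the limit circle case exactly when $\alpha<1$. In that case the Wronskian of any two of the functions $j_\alpha(\sigma t)$, $y_\alpha(\sigma t)$, $\sigma\ge1$, is bounded near $0$, its derivative being a multiple of their product. The Wronskian of two functions $j_\alpha(\sigma t)$ tends to $0$. Hence the Wronskian of any two solutions $V_\sigma$ vanishes at $0$, even if they come from different $\sigma$ and $\chi$. In the same way, $[t^{\alpha+1/2}g,V_\sigma](0)=0$ if $g'(t)=O(t)$.

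We impose the condition $[u,V_1](0)=0$ if $\alpha<1$, and $[u,\widetilde V_1](\pi/2)=0$ if $\beta<1$. This makes $\ell$ self-adjoint. The equation $\ell u=\mu u$ is non-oscillatory for all $\mu$, so the spectrum consists of simple eigenvalues $\mu_0<\mu_1<\dots$ tending to $+\infty$, see \cite[Chapter 14]{We}. After adding a constant to $\chi$, we assume that $\mu_n=\sigma_n^2\ge0$.

For bounded $\chi$ the domain is that of $\mathcal J$, so this is the realization used in \cite{GJ}. The normalized eigenfunctions $p_n$ of $\mathcal J$ are positive multiples of $\sin^{\alpha+1/2}t\cos^{\beta+1/2}t\,P_n^{(\alpha,\beta)}(\cos2t)$. Their eigenvalues are $\mu^0(n)$, where
\[
\mu^0(z)=(2z+\alpha+\beta+1)^2-\alpha^2-\beta^2+1/2 .
\]
By the min-max principle, $|\mu_n-\mu^0(n)|\le\|\chi\|_\infty$.

\subsection{Asymptotics of the eigenfunctions}

Put
\[
w_n(t)=\big((n+1)t\big)_*^{\alpha+1/2}\big((n+1)(\pi/2-t)\big)_*^{\beta+1/2},\qquad w=w_0 .
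\]

\begin{lemma}\label{hilb}
There are an integer $n_0$ and numbers $\varepsilon_n\to0$ with the following properties. If $\omega_n=2(n+n_0)+\alpha+\beta+1$, then $\sigma_n=\omega_n+O(\varepsilon_n)$. With a suitable choice of signs, for large $n$ and $0<t\le\pi/4$,
\begin{align*}
u_n(t)&=\tfrac2{\sqrt\pi}j_\alpha(\omega_nt)+O(\varepsilon_nw_n(t)),\\
u_n(\pi/2-t)&=(-1)^{n+n_0}\tfrac2{\sqrt\pi}j_\beta(\omega_nt)+O(\varepsilon_nw_n(\pi/2-t)).
\end{align*}
Moreover $\rho_n\to2/\sqrt\pi$, and $|u_n|\le Cw_n$ for all $n$. If $\chi$ is bounded, one can take $n_0=0$ and $\varepsilon_n=1/n$.
\end{lemma}

\begin{proof}
We may assume $\mu_0\ge1$. The number $\sigma^2$ is an eigenvalue exactly when $V_\sigma$ and $\widetilde V_\sigma$ are proportional. Let $X=\sigma\pi/4-\lambda_\alpha$, $Y=\sigma\pi/4-\lambda_\beta$ and $\varepsilon=\varepsilon(\sigma)$. By \eqref{large} and \eqref{V}, at $t=\pi/4$,
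\[
(V_\sigma,V_\sigma'/\sigma)=(\cos X,-\sin X)+O(\varepsilon),\qquad(\widetilde V_\sigma,\widetilde V_\sigma'/\sigma)=(\cos Y,\sin Y)+O(\varepsilon).
\]
The determinant of these vectors is $\sin(\frac\pi2(\sigma-\alpha-\beta-1))+O(\varepsilon)$. Its large zeros are of the form $\sigma=2l+\alpha+\beta+1+O(\varepsilon)$, and there is at least one for each large integer $l$. At such a zero, $\widetilde V_\sigma=(-1)^l(1+O(\varepsilon))V_\sigma$.

By \eqref{small}, \eqref{large} and \eqref{V}, $\int_0^{\pi/4}V_\sigma^2=\pi/8+O(\varepsilon)$, and likewise for $\widetilde V_\sigma$ on the other half of $I$. So the normalized eigenfunction is $(2/\sqrt\pi+O(\varepsilon))V_\sigma$. Since $|\partial_\sigma j_\alpha(\sigma t)|\le C(\sigma t)_*^{\alpha+1/2}$, we obtain the two formulas, with $l$ in place of $n+n_0$. Two eigenfunctions with the same large $l$ would be too close in $L^2$ to be orthogonal. Thus $l-n$ is eventually a constant $n_0$. For bounded $\chi$ the min-max bound forces $n_0=0$. The remaining statements follow from \eqref{V} and the Cauchy data above.
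\end{proof}

For bounded $\chi$, and in particular for $p_n$, Lemma \ref{hilb}, \eqref{small} and \eqref{large} give
\begin{equation}\label{darboux}
u_n(t)=\tfrac2{\sqrt\pi}\cos(\omega_nt-\lambda_\alpha)+O\big((n\sin2t)^{-1}\big),\qquad t\in I.
\end{equation}

\subsection{Finer asymptotics of the eigenvalues}

This subsection is needed only for Ces\`aro means. For $k\ge0$, let $\mathcal E_k$ be the class of bounded real functions on $I$ whose $L^\infty$ distance from the polynomials of degree $n$ in $\cos2t$ is $O(n^{-k})$. By Jackson's theorem, for integer $k$ and a function in $\mathcal C^k(\mathbb R)$ which is even about $0$ and $\pi/2$, this distance is at most $Cn^{-k}$ times its $\mathcal C^k$ norm.

Let $\chi\in\mathcal E_k$, and fix an integer $K\ge k+1$. For $L=1,2,4,\dots$ choose a real polynomial $Q_L$ such that
\begin{equation}\label{split}
\chi(t)=Q_L(\cos2t)+h_L(t),\qquad\deg Q_L\le\frac L{8(K+1)},\qquad\|h_L\|_\infty\le CL^{-k},
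\end{equation}
and set
\[
H_L(n)=\int_Ih_L(t)\Big(p_n(t)^2-\frac2\pi\Big)dt=O(L^{-k}).
\]
Fix a nonnegative $\varphi\in\mathcal C_c^\infty(1/2,2)$ with $\sum_L\varphi(z/L)=1$ for $z\ge1$.

\begin{lemma}\label{eigen}
There is a smooth real function $Z$ on $[0,+\infty)$, with $Z(\sigma)=\sigma/2+O(1)$ and $|Z^{(j)}(\sigma)|\le C_j(1+\sigma)^{1-j}$ for all $j$, such that
\[
d_n:=Z(\sigma_n)-n=-\frac1{8n}\sum_L\varphi(n/L)H_L(n)+O(n^{-k-2}),\qquad n\ge1 .
\]
In particular $d_n=O(n^{-k-1})$.
\end{lemma}

\begin{proof}
Let $L$ be large, and let $\widetilde\mu_n,\widetilde u_n$ be the eigenvalues and normalized eigenfunctions of $\mathcal J-Q_L(\cos2t)$. The main point is that, for $L/2\le n\le2L$, the number $\widetilde\mu_n$ is very close to a holomorphic function of $n$. We start from the recurrence \cite[\S4.5]{Sz}
\[
\cos(2t)p_n=a(n+1)p_{n+1}+b(n)p_n+a(n)p_{n-1},
\]
where, with $s=2n+\alpha+\beta$,
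\[
a(n)=\frac2s\Big(\frac{n(n+\alpha)(n+\beta)(n+\alpha+\beta)}{s^2-1}\Big)^{1/2},\qquad b(n)=\frac{\beta^2-\alpha^2}{s(s+2)}.
\]
Both functions are holomorphic near infinity, with $a(z)=1/2+O(z^{-2})$ and $b(z)=O(z^{-2})$.

For $\operatorname{Re}z>L/4$ we define matrices indexed by the integers $|l|\le L/8$. Let $\Delta(z)$ be diagonal, with entries $\mu^0(z+l)-\mu^0(z)$. For $l\ne0$ these have modulus at least $L$. Let $X(z)$ be tridiagonal, with $X_{l,l}=b(z+l)$ and $X_{l,l-1}=X_{l-1,l}=a(z+l)$, and let $Y(z)=-Q_L(X(z))$.

The matrix $X(z)$ differs by $O(L^{-2})$ from a Hermitian contraction, so its numerical range lies within $O(L^{-2})$ of $[-1,1]$. On this set Bernstein's inequality gives
\[
|Q_L(\xi)|\le\big|\xi+\sqrt{\xi^2-1}\big|^{\deg Q_L}\sup_{[-1,1]}|Q_L|\le C(1+C/L)^L\le C .
\]
A theorem of M. Crouzeix \cite{Cr} says that the norm of a polynomial of a matrix is at most an absolute constant times the supremum of the polynomial on the numerical range. Hence $\|Y(z)\|\le C$, uniformly in $z$ and $L$.

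We now run the Rayleigh-Schr\"odinger iteration. Let $x_0$ be the coordinate vector with $l=0$. Given $x_r$, whose $0$th component is $1$, let $\nu_{r+1}$ be the $0$th component of $Yx_r$, and put
\[
x_{r+1}=x_0-\Delta^{-1}(Y-\nu_{r+1})x_r .
\]
Here $\Delta$ is inverted on vectors whose $0$th component vanishes. By induction, $\nu_r=O(1)$ and $\|x_r-x_{r-1}\|=O(L^{-r})$. Therefore
\begin{equation}\label{quasi}
(\Delta+Y-\nu_K)x_K=(Y-\nu_K)(x_K-x_{K-1})=O(L^{-K}).
\end{equation}
The function $G_L(z)=\nu_K(z)$ is holomorphic and bounded for $\operatorname{Re}z>L/4$, and real for real $z$. Cauchy's estimates give $|G_L^{(j)}(z)|\le C_jL^{-j}$ for $z\ge L/2$.

Take $z=n\in[L/2,2L]$ and identify the $l$th coordinate vector with $p_{n+l}$. The vector $x_K$ is supported in $|l|\le K\deg Q_L$, and $(K+1)\deg Q_L\le L/8$. So $\Delta+Y$ acts on $x_K$ exactly as $\mathcal J-Q_L(\cos2t)-\mu^0(n)$ does. By \eqref{quasi}, some eigenvalue $\widetilde\mu_l$ is within $O(L^{-K})$ of $\mu^0(n)+G_L(n)$, and the min-max bound forces $l=n$.

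It remains to restore $h_L$. The functions $(\mathcal J-\mu^0(n))u_n$ and $(\mathcal J-\mu^0(n))\widetilde u_n$ are bounded in $L^2$, while the other eigenvalues of $\mathcal J$ are at distance at least $n$ from $\mu^0(n)$. So, up to sign, $u_n$ and $\widetilde u_n$ are $p_n+O(1/n)$ in $L^2$. The identity $(\mu_n-\widetilde\mu_n)\langle u_n,\widetilde u_n\rangle=-\langle h_Lu_n,\widetilde u_n\rangle$ now yields
\[
\mu_n=\mu^0(n)+G_L(n)-\int_Ih_Lp_n^2+O(L^{-k-1}).
\]
Summing over large $L$, define
\[
\Lambda(z)=\mu^0(z)+\sum_L\varphi(z/L)\Big(G_L(z)-\frac2\pi\int_Ih_L\Big).
\]
Then $(\Lambda-\mu^0)^{(j)}(z)=O(z^{-j})$, and
\[
\mu_n=\Lambda(n)-\sum_L\varphi(n/L)H_L(n)+O(n^{-k-1}).
\]
For large $\sigma$ let $Z$ be the inverse function of $\sqrt\Lambda$, and extend it smoothly to $[0,+\infty)$. The bounds on $Z$ follow by differentiating $\Lambda(Z(\sigma))=\sigma^2$. Since $\Lambda(n+d_n)=\mu_n$ for large $n$ and $\Lambda'(z)=8z+O(1)$, the mean value theorem gives the formula for $d_n$.
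\end{proof}

We shall need cancellation in $H_L(n)$ as well as its size. For a finitely supported sequence $b_n$, let $\|b\|_{(1)}$ and $\|b\|_{(\infty)}$ be the $L^1$ and $L^\infty$ norms of $\sum b_ne^{in\tau}$ on the circle with normalized measure. Products of sequences correspond to convolutions, so
\begin{equation}\label{algebra}
\|bb'\|_{(1)}\le\|b\|_{(1)}\|b'\|_{(1)},\qquad\Big|\sum b_nb_n'\Big|\le\|b\|_{(1)}\|b'\|_{(\infty)} .
\end{equation}
Suppose that $D\ge1$, that a function $b$ is supported in an interval of length $O(D)$, and that $b^{(j)}=O(D^{-j})$ for $j\le2$. Two summations by parts give
\begin{equation}\label{fejer}
\Big|\sum b(n)e^{in\tau}\Big|\le C\Phi_D(\tau),\qquad\Phi_D(\tau)=D\big(1+D|\sin(\tau/2)|\big)^{-2},
\end{equation}
and in particular $\|b\|_{(1)}\le C$. Fix $\widetilde\varphi\in\mathcal C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$.

\begin{lemma}\label{sums}
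For all $L$ and all $y\in I$, as sequences in $n$,
\[
\|\widetilde\varphi(n/L)u_n(y)\|_{(1)}\le Cw_L(y),\qquad\|\varphi(n/L)H_L(n)\|_{(\infty)}\le CL^{-k}.
\]
\end{lemma}

\begin{proof}
We may take $L$ large. We work on $(0,\pi/4]$, the other half of $I$ being symmetric. Let $g(z)=e^{-iz}(j_\alpha(z)+i\xi(z)y_\alpha(z))$, where $\xi$ is smooth and real, $0$ for $z\le1$ and $1$ for $z\ge2$. By \eqref{large} and the power series of $J_\alpha$,
\[
j_\alpha(z)=\operatorname{Re}(e^{iz}g(z)),\qquad|g^{(j)}(z)|\le C_jz^{-j}z_*^{\alpha+1/2},\qquad|g|^2-1\in L^1(0,+\infty).
\]
The factors $e^{\pm i\omega_ny}$ and $(-1)^n$ do not change the norm $\|\cdot\|_{(1)}$. So the first estimate follows from Lemma \ref{hilb}, by applying \eqref{fejer} to $\widetilde\varphi(n/L)g(\omega_ny)/w_L(y)$ and summing the remainders $O(w_L(y)/L)$ in absolute value.

By the same lemma,
\[
p_n(t)^2-\frac2\pi=\frac2\pi\operatorname{Re}\big(e^{2i\omega_nt}g(\omega_nt)^2\big)+\frac2\pi\big(|g(\omega_nt)|^2-1\big)+O\big(w_n(t)^2/n\big).
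\]
The last two terms are $O(1/n)$ in $L^1(0,\pi/4)$. Applying \eqref{fejer} to the first we obtain
\begin{multline*}
\int_0^{\pi/4}\Big|\sum_n\varphi(n/L)\Big(p_n(t)^2-\frac2\pi\Big)e^{in\tau}\Big|dt\\
\le C+C\int_0^{\pi/4}w_L(t)^2\big(\Phi_L(\tau+4t)+\Phi_L(\tau-4t)\big)dt\le C .
\end{multline*}
In the last step we used $w_L\le C$ for $t\ge1/L$, and $\Phi_L\le L$ for $t\le1/L$. The second estimate now follows from $\|h_L\|_\infty\le CL^{-k}$.
\end{proof}

\subsection{Equiconvergence and equisummability}

Near the endpoints each $|u_n|$ is comparable to $w$. Hence a locally integrable function has coefficients exactly when it belongs to $L^1(I,w\,dt)$.

\begin{theorem}\label{main}
Let $\alpha,\beta>-1$, let $\chi$ satisfy \eqref{chi}, and let $f\in L^1(I,w\,dt)$.

(a) $T_Nf-D_N(\phi f)\to0$ uniformly on $\Gamma$ if and only if $\widehat f(n)\to0$. If this condition fails, $T_Nf$ diverges almost everywhere.

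(b) For $\theta>0$, $S_R^\theta f-E_R^\theta(\phi f)\to0$ uniformly on $\Gamma$ if and only if $\widehat f(n)=o(n^\theta)$. If this condition fails, $S_R^\theta f$ and $T_N^\theta f$ diverge almost everywhere.

(c) If also $f\in L^1(I)$, then $T_Nf-D_Nf\to0$ locally uniformly in $I$. When $\alpha,\beta\ge-1/2$, this applies to every $f\in L^1(I)$.
\end{theorem}

\begin{proof}
By Lemma \ref{hilb}, (H1) and (H2) hold, $\sigma_{n+1}-\sigma_n\to2$ and $\rho_n\to2/\sqrt\pi$. So (a) and (b) follow from Theorem \ref{general}. In (c), we have $|u_n|\le Cw_n\le C(1+w)$. Approximating $f$ in $L^1(I,(1+w)dt)$ by bounded functions, we get $\widehat f(n)\to0$. Now use (a) and Riemann's localization principle.
\end{proof}

The summation methods of \cite{GJ} are covered too. Suppose that $r_{n,N}$ and $\sum_n|r_{n,N}-r_{n+1,N}|$ are bounded, and that $\lim_Nr_{n,N}$ exists and does not depend on $n$. If $s_n=T_nf-D_n(\phi f)\to0$ and $s_{-1}=0$, then
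\[
\sum_nr_{n,N}(s_n-s_{n-1})=\sum_n(r_{n,N}-r_{n+1,N})s_n\to0 .
\]

The class in (a) contains non-integrable functions. For instance, let $\alpha>-1/2$, let $\chi$ be bounded, and let $f(t)=1/(t\log(1/t))$ on $(0,1/e)$ and $0$ elsewhere. As $j_\alpha$ has a bounded primitive, Lemma \ref{hilb} and the second mean value theorem give $\widehat f(n)=O(1/\log n)$.

Finally, the weight $t$ in \eqref{chi} cannot be replaced with $t^{1+\epsilon}$. Take $\alpha=\beta=1/2$ and $\chi=-t^{-\gamma}$, where $2<\gamma<2+\epsilon$. The potential exceeds $2\sigma_n^2$ on $(0,r)$, $r=(2\sigma_n^2)^{-1/\gamma}$, and Neumann bracketing at $r$ gives $\sigma_n(\pi/2-r)\ge\pi n$. Hence $\sigma_n-2n\ge c\sigma_n^{1-2/\gamma}\to+\infty$, and (c) fails by Theorem \ref{L1}.

We turn to Ces\`aro means of order $\theta>0$. Let $A^\theta(z)$ be a smooth real function equal to $\Gamma(z+\theta+1)/(\Gamma(z+1)\Gamma(\theta+1))$ for $z\ge0$ and to $0$ for $z\le-1/2$. Put $c_N(z)=A^\theta(N-z)/A^\theta(N)$, so that $T_N^\theta f=\sum_nc_N(n)\widehat f(n)u_n$. By Stirling's formula and Cauchy's estimates,
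\begin{equation}\label{cN}
|c_N^{(j)}(z)|\le C_jN^{-\theta}(1+|N-z|)^{\theta-j}.
\end{equation}

\begin{lemma}\label{defect}
Let $\chi\in\mathcal E_k$, $f\in L^1(I,w\,dt)$ and $\widehat f(n)=o(n^\theta)$. Then $T_N^\theta f+\mathcal R_Nf-D_N^\theta(\phi f)\to0$ uniformly on $\Gamma$, where
\[
\mathcal R_Nf=\sum_{n\le N}\big(c_N(n+d_n)-c_N(n)\big)\widehat f(n)u_n .
\]
\end{lemma}

\begin{proof}
Take $R=2N$, $M_R(\sigma)=c_N(Z(|\sigma|))$ and $M_R^0(\sigma)=c_N(|\sigma|/2)$. For $\sigma>0$ and $j\ge1$ the chain rule gives
\[
|M_R^{(j)}(\sigma)|\le C_j\sum_{l=1}^j|c_N^{(l)}(Z(\sigma))|(1+\sigma)^{l-j}.
\]
Together with \eqref{cN}, $c_N(0)=1$ and $Z(\sigma)=\sigma/2+O(1)$, this proves (M2) and (M3). The same applies to $M_R^0$. The variations of both functions and $\|M_R-M_R^0\|_1$ are at most $CR^{-\theta}\int_0^{R+C}(1+|R-\sigma|)^{\theta-1}d\sigma\le C$. Now apply Proposition \ref{compare}, noting that $M_R(\sigma_n)=c_N(n+d_n)$ vanishes for $n>N$ when $N$ is large.
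\end{proof}

\begin{theorem}\label{cesaro}
Let $\chi\in\mathcal E_k$ and $f\in L^1(I,w\,dt)$. Then $T_N^\theta f-D_N^\theta(\phi f)\to0$ uniformly on $\Gamma$ in each of the following cases:

(a) $0<\theta\le k+3/2$ and $\widehat f(n)=o(n^\theta)$;

(b) $0<\theta\le k+2$ and $\int_I|f|w_n=o(n^\theta)$.
\end{theorem}

\begin{proof}
In both cases $\widehat f(n)=o(n^\theta)$, so we have to show that $\mathcal R_Nf\to0$ on $\Gamma$. Let $\pi_{n,N}=N^{-\theta}(1+N-n)^{\theta-1}$ for $n\le N$. These numbers have bounded sum, and tend to $0$ for fixed $n$. Hence $\sum_n\pi_{n,N}s_n\to0$ whenever $s_n\to0$. By \eqref{cN}, both $c_N'$ and $c_N''$ are $O(\pi_{n,N})$ between $n$ and $n+d_n$. If $\theta\le1$, then $d_n\widehat f(n)\to0$ and we are done.

Let $\theta>1$. Taylor's formula and Lemma \ref{eigen} give, for $n\ge1$,
\[
c_N(n+d_n)-c_N(n)=-\frac{c_N'(n)}{8n}\sum_L\varphi(n/L)H_L(n)+O(\pi_{n,N}n^{-k-2}).
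\]
The remainder is negligible, because $n^{-k-2}\widehat f(n)\to0$. We are left with the sum over dyadic $L\le2N$ of
\[
\Sigma_L=\sum_{n\ge1}\frac{c_N'(n)}n\varphi(n/L)H_L(n)\widehat f(n)u_n(x).
\]
It is enough to prove that $|\Sigma_L|\le o(L)/N$, with $o(L)$ independent of $N$ and $x\in\Gamma$.

In case (a), Lemma \ref{sums} and Parseval's identity show that $\varphi(n/L)H_L(n)$ has $\ell^2$ norm $O(L^{-k})$. As $|c_N'(n)|\le C/N$, the Cauchy-Schwarz inequality gives
\[
|\Sigma_L|\le(NL)^{-1}L^{-k}o(L^{\theta+1/2})=o(L)/N .
\]

In case (b), note that for $n\ge0$ the sequence $c_N'(n)$ coincides with
\[
b_n=\sum_{D\le4N}c_N'(n)\varphi\Big(\frac{N+1-n}D\Big),\qquad D=1,2,4,\dots
\]
By \eqref{cN} and \eqref{fejer}, $\|b\|_{(1)}\le CN^{-\theta}\sum_DD^{\theta-1}\le C/N$, and $\|\widetilde\varphi(n/L)/n\|_{(1)}\le C/L$. By Lemma \ref{sums} and Minkowski's inequality,
\[
\|\widetilde\varphi(n/L)u_n(x)\|_{(1)}\le C,\qquad\|\widetilde\varphi(n/L)\widehat f(n)\|_{(1)}\le C\int_I|f|w_L=o(L^\theta).
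\]
Pair the product of these four sequences with $\varphi(n/L)H_L(n)$. By \eqref{algebra} and Lemma \ref{sums}, $|\Sigma_L|\le(NL)^{-1}L^{-k}o(L^\theta)=o(L)/N$.
\end{proof}

By Theorem \ref{main}, the condition on $\widehat f(n)$ in (a) is necessary. We do not know whether the bound $k+3/2$ can be raised. For integer $k$ the bound $k+2$ in (b) cannot, as the example in Theorem \ref{divergence} will show.

\section{The operator in general form}\label{generalform}

Let $\alpha\ge\beta>-1$ and let $m\ge2$ be an integer. Let $B=e^{2b}\in\mathcal C^m(\mathbb R)$ be even about $0$ and $\pi/2$, and put $A=B\sin^{2\alpha+1}t\cos^{2\beta+1}t$. The substitution $u=A^{1/2}v$ turns $-A^{-1}(Av')'$ into $\ell$, with
\begin{equation}\label{chiB}
\chi=-b''-b'^2+\big((2\beta+1)\tan t-(2\alpha+1)\cot t\big)b'+\mu^0(0).
\end{equation}
Since $b'$ vanishes at both endpoints, $\chi$ is of class $\mathcal C^{m-2}$ and even about them. Thus $\chi\in\mathcal E_{m-2}$. The positive function $A^{1/2}$ solves $\ell u=0$ and satisfies the boundary conditions, so $\mu_0=0$.

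The functions $v_n=A^{-1/2}u_n$ form an orthonormal basis of $L^2(I,A\,dt)$. If $f\in L^1(I,A\,dt)$, then $F=A^{1/2}f\in L^1(I,w\,dt)$. The Riesz and Ces\`aro means of $f$ with respect to $\{v_n\}$ are $A^{-1/2}S_R^\theta F$ and $A^{-1/2}T_N^\theta F$. We write
\[
p(s)=\frac{4\alpha+4}{2\alpha+3+2s},
\]
and note that $p(s)>1$ means $s<\alpha+1/2$.

\subsection{Pointwise convergence of the means}

\begin{lemma}\label{example}
Let $0<s<\alpha+1/2$, and let $F_s(t)=t^{-s-1}\log(1/t)$ on $(0,\pi/4)$ and $0$ elsewhere. Then $A^{-1/2}F_s\in L^p(I,A\,dt)$ for $1\le p<p(s)$, and $\widehat{F_s}(n)\sim cn^s\log n$ with $c>0$.
\end{lemma}

\begin{proof}
The first statement amounts to $p(s+\alpha+3/2)<2\alpha+2$. For the second, use Lemma \ref{hilb}, the substitution $z=\omega_nt$ and dominated convergence. By Weber's integral \cite[\S13.24]{Wa},
\[
\frac{\widehat{F_s}(n)}{\omega_n^s\log\omega_n}\to\sqrt2\int_0^{+\infty}z^{-s-1/2}J_\alpha(z)dz=2^{-s}\frac{\Gamma((\alpha-s+1/2)/2)}{\Gamma((\alpha+s+3/2)/2)}>0.\qedhere
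\]
\end{proof}

For $B\equiv1$, almost everywhere convergence in the next theorem goes back to \cite{CM}, and divergence to C. Meaney \cite{Me}, whose use of limitation theorems we followed in Theorem \ref{general}.

\begin{theorem}\label{convergence}
Let $\theta>0$ and $p\ge1$.

(a) If $p\ge p(\theta)$, the Riesz means of order $\theta$ of any $f\in L^p(I,A\,dt)$ converge to $f$ at all its Lebesgue points in $I$.

(b) If $p\ge p(\min(\theta,m))$, the same holds for the Ces\`aro means of order $\theta$.

(c) If $p<p(\theta)$, there is $f\in L^p(I,A\,dt)$ for which both means diverge almost everywhere.
\end{theorem}

\begin{proof}
Let $s>0$ and $p\ge\max(1,p(s))$. We claim that $F=A^{1/2}f$ satisfies $\int_I|F|w_n=o(n^s)$. The measure $A\,dt$ is finite, so we may take $p=\max(1,p(s))<2$. By H\"older's inequality,
\[
\int_I|F|w_n\le\|f\|_{L^p(A\,dt)}\|A^{-1/2}w_n\|_{L^{p'}(A\,dt)} .
\]
On $(0,\pi/4)$ the function $A^{-1/2}w_n$ is comparable to $\min(n,1/t)^{\alpha+1/2}$. Put $e=(2\alpha+2)/p-\alpha-3/2$. The norm of this function is $O(n^e)$ if $e>0$, and $O(\log n)$ otherwise. We have $e\le s$, and since $p<2$ the exponent corresponding to $\beta$ is not larger. Hence $\int_I|F|w_n\le Cn^s\|f\|_{L^p(A\,dt)}$. For compactly supported $f$ the integral is bounded in $n$, and the claim follows by density.

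Part (a) follows from the claim with $s=\theta$, Theorem \ref{main}, and the convergence of $E_R^\theta(\phi F)$ at Lebesgue points. For (b), take $s=\min(\theta,m)$. Theorem \ref{cesaro}(b) with $k=m-2$ gives Ces\`aro summability of order $s$, and hence of order $\theta$. For (c), take $f=A^{-1/2}F_\theta$ and use Lemma \ref{example} and Theorem \ref{main}.
\end{proof}

\subsection{Divergence of Ces\`aro means of all orders}

The loss in Theorem \ref{convergence}(b) cannot be avoided. We use a lacunary weight to displace a sparse set of eigenvalues, and this makes the term $\mathcal R_N$ of Lemma \ref{defect} unbounded.

\begin{theorem}\label{divergence}
Let $m\ge2$ and $\alpha>m-1/2$. There are a positive $B\in\mathcal C^m(\mathbb R)$, even about $0$ and $\pi/2$, and a function $f$, belonging to $L^p(I,A\,dt)$ for all $1\le p<p(m)$, such that at almost every point of $I$ the Ces\`aro means of $f$ of every order are unbounded.
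\end{theorem}

\begin{proof}
Put $k=m-2$, $N_j=2^{4^j}$ and $\Omega_j=2\omega_{N_j}$, where $\omega_n=2n+\alpha+\beta+1$. Let
\[
\zeta(t)=\sin^{2m}(2t)=\sum_l\zeta_le^{4ilt},\qquad b_0(t)=\sum_{j\ge1}\frac{\cos(\Omega_jt-2\lambda_\alpha)}{j^2\Omega_j^m}.
\]
The coefficients $\zeta_l=\zeta_{-l}$ are real and vanish for $|l|>m$, and $b_0\in\mathcal C^m(\mathbb R)$. Define $b=\zeta b_0$ on $[0,\pi/2]$. In this proof, functions on $[0,\pi/2]$ are extended to $\mathbb R$ by even reflections. The derivatives of $b$ up to order $m$ vanish at the endpoints, so $B=e^{2b}\in\mathcal C^m(\mathbb R)$. We take $f=A^{-1/2}F_m$, with $F_m$ as in Lemma \ref{example}.

Bounded Ces\`aro means remain bounded when the order is increased, so it suffices to consider each integer $\theta>m$. Then Lemma \ref{defect} applies to $F_m$, and $D_N^\theta(\phi F_m)$ is bounded because $\phi F_m$ is. We must show that $\mathcal R_NF_m$ is unbounded almost everywhere.

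We first compute $d_n$. By \eqref{chiB}, $\chi=\chi_1-\zeta b_0''=\chi_1+\sum_jg_j$, where
\[
g_j(t)=j^{-2}\Omega_j^{-k}\zeta(t)\cos(\Omega_jt-2\lambda_\alpha),
\]
and $\chi_1-\mu^0(0)$ is $\sin^{2m-2}(2t)$ times a function in $\mathcal C^{m-1}[0,\pi/2]$. Hence $\chi_1\in\mathcal C^{k+1}(\mathbb R)$. Also $\|g_j\|_{\mathcal C^{k+1}(\mathbb R)}\le CN_j$. Let $Q_L(\cos2t)$ be the best uniform approximation, of the degree allowed in \eqref{split}, to $\chi_1+\sum_{8N_j<L}g_j$. By Jackson's theorem,
\begin{equation}\label{hL}
h_L=\sum_{8N_j\ge L}g_j+O\Big(L^{-k-1}\Big(1+\sum_{8N_j<L}N_j\Big)\Big),
\end{equation}
so \eqref{split} holds. By \eqref{darboux}, $\zeta(p_n^2-2/\pi)=\frac2\pi\zeta\cos(2\omega_nt-2\lambda_\alpha)+O(1/n)$ uniformly in $I$. Writing the product of two cosines as a sum, we get, uniformly in $j$,
\begin{equation}\label{gj}
\int_Ig_j\Big(p_n^2-\frac2\pi\Big)=j^{-2}\Omega_j^{-k}\Big(\frac12\zeta_{n-N_j}+O(1/n)\Big).
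\end{equation}

Let $r$ be large and $N=2N_r$, and suppose that $1\le n\le N$ and $\varphi(n/L)\ne0$. Then $L<4N_r$, so the remainder in \eqref{hL} is $O(n^{-k-1}N_{r-1})=O(n^{-k-1}N^{1/4})$. The indices with $8N_j\ge L$ include $r$, and satisfy $\Omega_j^{-k}\le Cn^{-k}$. Their remainders in \eqref{gj} therefore add up to $O(n^{-k-1})$. If $j>r$, then $\zeta_{n-N_j}=0$. If $j<r$, then $\zeta_{n-N_j}=0$ unless $n\le N_{r-1}+m$, in which case $n^{-k}\le Cn^{-k-1}N^{1/4}$. Lemma \ref{eigen} now gives
\[
d_n=-\frac{\zeta_{n-N_r}}{16\,n\,r^2\Omega_r^k}+O\big((1+n)^{-m}N^{1/4}\big),\qquad n\le N,
\]
where the first term is absent for $n=0$.

By the mean value theorem, $\mathcal R_NF_m=\sum_{n\le N}c_N'(z_n)d_n\widehat{F_m}(n)u_n$ with $z_n=n+O(1)$, and $|c_N'(z_n)|\le C/N$. By Lemma \ref{example}, the remainder in $d_n$ contributes a function with $N+1$ coefficients of size $O(N^{-3/4}\log N)$. Its $L^2$ norm is $O(N^{-1/4}\log N)$. This is summable in $r$, so the contribution tends to $0$ almost everywhere.

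In the main term $n=N_r+l$ with $|l|\le m$. For these $n$,
\[
c_N'(z_n)\sim-\theta2^{-\theta}N_r^{-1},\qquad\widehat{F_m}(n)\sim cN_r^m\log N_r,\qquad n\Omega_r^k\sim4^kN_r^{m-1},
\]
so the powers of $N_r$ cancel. Moreover,
\[
\sum_l\zeta_l\cos(\omega_{N_r+l}x-\lambda_\alpha)=\zeta(x/2)\cos(\omega_{N_r}x-\lambda_\alpha).
\]
By \eqref{darboux}, there is a constant $c'>0$ such that, for almost every $x\in I$,
\[
\mathcal R_{2N_r}F_m(x)=c'\,\frac{\log N_r}{r^2}\Big(\sin^{2m}x\,\cos(\omega_{N_r}x-\lambda_\alpha)+o(1)\Big).
\]
Since $r^{-2}\log N_r\to+\infty$, this is unbounded almost everywhere by \eqref{CL}.
\end{proof}

By Theorem \ref{convergence}(a), the Riesz means of the same expansion converge almost everywhere for every order $\theta>m$.

\begin{thebibliography}{99}

\bibitem{CM} S. Chanillo, B. Muckenhoupt, \emph{Weak type estimates for Ces\`aro sums of Jacobi polynomial series}, Mem. Amer. Math. Soc. 102 (1993), no. 487.

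\bibitem{CGV} L. Colzani, G. Gigante, S. Volpi, \emph{Equiconvergence theorems for Sturm Liouville expansions and sets of divergence for Bochner Riesz means in Sobolev spaces}, J. Fourier Anal. Appl. 19 (2013).

\bibitem{Cr} M. Crouzeix, \emph{Numerical range and functional calculus in Hilbert space}, J. Funct. Anal. 244 (2007), 668--690.

\bibitem{DM} P. Djakov, B. Mityagin, \emph{Equiconvergence of spectral decompositions of Hill-Schr\"odinger operators}, arXiv:1110.6696.

\bibitem{GJ} G. Gigante, K. Jotsaroop, \emph{Equiconvergence for perturbed Jacobi polynomial expansions}, arXiv:2011.01642.

\bibitem{Haar} A. Haar, \emph{Zur Theorie der orthogonalen Funktionensysteme}, Math. Ann. 69 (1910), 331--371.

\bibitem{HR} G. H. Hardy, M. Riesz, \emph{The general theory of Dirichlet's series}, Cambridge University Press, 1915.

\bibitem{Il} V. A. Il'in, \emph{Equiconvergence, with a trigonometric series, of expansions in root functions of the one-dimensional Schr\"odinger operator with complex potential in the class $L_1$}, Differ. Equ. 27 (1991), 401--416.

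\bibitem{KST} A. Kostenko, A. Sakhnovich, G. Teschl, \emph{Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators}, Inverse Problems 26 (2010), arXiv:1004.4175.

\bibitem{LS} B. M. Levitan, I. S. Sargsjan, \emph{Introduction to spectral theory}, American Mathematical Society, 1975.

\bibitem{Me} C. Meaney, \emph{Divergent Ces\`aro and Riesz means of Jacobi and Laguerre expansions}, arXiv:math/0202019.

\bibitem{Mi} A. M. Minkin, \emph{Equiconvergence theorems for differential operators}, arXiv:math/0602406.

\bibitem{Sa} I. V. Sadovnichaya, \emph{Equiconvergence of eigenfunction expansions for Sturm-Liouville operators with a distributional potential}, Mat. Sb. 201 (2010), no. 9.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

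\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{We} J. Weidmann, \emph{Spectral theory of ordinary differential operators}, Lecture Notes in Math. 1258, Springer, 1987.

\bibitem{Z1} A. Zygmund, \emph{Sur la th\'eorie riemannienne de certains syst\`emes orthogonaux}, I, Studia Math. 2 (1930); II, Prace Mat.-Fiz. 39 (1932).

\bibitem{Z} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
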